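\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{The resolvent of the $p$-form Laplacian on manifolds with non-product generalized cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Laplace operator on $p$-forms on manifolds whose ends are asymptotic to a shrinking warped product $dx^2+f(x)^2h$. For exact warped products with $f=x^{-a}$, Hunsicker, Roidos and Strohmaier continued the resolvent to the logarithmic cover of the plane by separation of variables. We obtain this continuation whenever the metric is holomorphic in $x$ near infinity. The end may shrink, and the metric may approach its model, arbitrarily slowly, and the cross-section may have a boundary. If the metric is holomorphic only for $|\arg x|<\Theta$, up to an error $O(e^{-\tau x})$, then the resolvent continues to $-\Theta<\arg k<\pi+\Theta$, $|\im k|<\tau/2$, where $k^2$ is the spectral parameter. We show that both bounds are optimal, and that a smooth rapidly decreasing perturbation can turn the whole continuous spectrum into a natural boundary.
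\end{abstract}

\section{Introduction}

How far the resolvent of the Laplace operator continues through the continuous spectrum of a non-compact manifold depends on the shape of the ends. For hyperbolic cusps this question is tied to the continuation of Eisenstein series \cite{LP}. For cylindrical ends the resolvent lives on a surface branched over the eigenvalues of the cross-section \cite{Gu}. Between these two geometries lie the generalized cusps $[1,\infty)\times N$ with metric
\begin{equation}\label{exact}
dx^2+x^{-2a}h,\qquad a>0,
\end{equation}
where $(N,h)$ is closed. Hunsicker, Roidos and Strohmaier \cite[Theorem 1.1]{HRS} proved that on a manifold with such an end the resolvent on $p$-forms is meromorphic on the logarithmic cover $\widetilde{\mathbb C}$ of $\mathbb C\setminus\{0\}$, as an operator between spaces with Gaussian weights. Their proof solves the equation on the cusp by Bessel functions and needs the metric to be exactly \eqref{exact}. It does not apply, for instance, to an end of the surface $x^2(y_1^2+2y_2^2)=1$ in $\mathbb R^3$. In this paper we remove this restriction.

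Let $M=M_0\cup([1,\infty)\times N)$ be a smooth connected $n$-manifold, where $M_0$ and $N$ are compact. Both $M$ and $N$ may have a smooth boundary, and neither has to be orientable. Fix a metric $h$ on $N$ and a smooth function $f>0$ on $[1,\infty)$. Any smooth metric $g$ on $M$ can be written on the end as
\[
g=G_{00}\,dx^2+2f\,dx\,G_{01}+f^2G_{11}.
\]
Here $G(x)=(G_{ij}(x))$ is a metric on the bundle $\mathbb R\oplus TN$ over $N$. The warped product $dx^2+f^2h$ corresponds to $G_\infty=1\oplus h$. Put
\[
\Sigma(\theta,R)=\{x\in\widetilde{\mathbb C}:|\arg x|\le\theta,\ |x|\ge R\}.
\]

\begin{definition}\label{def}
Let $\Theta,\tau\in(0,\infty]$. The end is a \emph{generalized cusp of class $(\Theta,\tau)$} if $G=G^a+G^r$ for large $x$, and the following hold.
\begin{itemize}
\item[(A)] For every $\theta<\Theta$ there is an $R$ such that $f$ and $G^a$ extend holomorphically to a neighbourhood of $\Sigma(\theta,R)$. The values of $G^a$ are continuous complex symmetric forms, with the supremum norm over $N$. On $\Sigma(\theta,R)$ the function $f$ has no zeros, and
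\[
f\to0,\qquad f'/f\to0,\qquad G^a\to G_\infty\qquad\text{as }|x|\to\infty .
\]
\item[(B)] $\sup_N(|G^r|+|\partial_xG^r|)=O(e^{-\tau x})$. If $\tau=\infty$, this is required for every finite rate.
\end{itemize}
\end{definition}

No rate of convergence is assumed in (A), and no bound on derivatives along $N$. The class $(\infty,\infty)$ contains $dx^2+x^{-2a}h(x)$ whenever $h(x)$ is a convergent power series in $1/x$ with constant term $h$. It also contains the Euclidean horns $\{(x,f(x)\zeta):\zeta\in N\}$, where $N\subset\mathbb R^d$ is a compact submanifold or a smooth compact domain and, say, $f=x^{-a}$ or $f=1/\log(1+x)$. Indeed, for these $G_{00}=1+f'^2|\zeta|^2$, $G_{01}=f'\,\zeta\cdot d\zeta$ and $G_{11}=h$.

Let $d$ be the maximal extension of the exterior derivative in $L^2=L^2(M,\wedge^*T^*M)$, and let $\delta=d^*$. The operator $D=d+\delta$ is self-adjoint, and $\Delta_p$ denotes the restriction of $D^2$ to $p$-forms. If $\partial M\neq\emptyset$ this imposes absolute boundary conditions, which for $p=0$ is the Neumann condition. We write the spectral parameter as $k^2$ with $k\in\widetilde{\mathbb C}$, so that the physical sheet is $0<\arg k<\pi$. Extending $x$ by $1$ to $M_0$, we set
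\[
L^2_T=e^{-Tx}L^2,\qquad \|u\|_T=\|e^{Tx}u\|,\qquad H_\pm=e^{\mp x^2/2}L^2 .
\]

Earlier work on shrinking ends that are not of the form \eqref{exact} concerns the real axis. Antoci \cite{An} and Gol\'enia and Moroianu \cite{GM} determined the essential spectrum on forms, and \cite{GM} contains a limiting absorption principle. For functions, see also Kumura \cite{Ku} and Isozaki and Lassas \cite{IL}. Continuation theorems for perturbed metrics are known for other ends. M\"uller and Salomonsen \cite{MSa} treat rapidly decaying perturbations of hyperbolic cusps and cylinders, and Datchev \cite{Da} treats analytic warped perturbations of hyperbolic cusps. The hypothesis closest to (A) is that of Kalvin \cite{Ka1,Ka2}, who uses complex scaling for functions on asymptotically cylindrical ends, with sectors of half-angle less than $\pi/4$. For Schr\"odinger operators, the roles of a sector of analyticity and of an exponentially small remainder are classical \cite{AK,Ba}.

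Complex scaling meets an obstruction on a cusp. On the ray $\arg x=\phi$ the operator $-\partial_x^2+x^{2a}\Delta_N$ ceases to be elliptic at $\phi=\pi/(2+2a)$, and this angle is small when $a$ is large. We therefore never solve a partial differential equation off the real axis. In Section 2 we reduce the equation on the cusp to a finite system of ordinary differential equations, with errors smaller than every exponential, and we rotate only this system. The reduction is an adiabatic iteration with analytic estimates in the manner of Neishtadt \cite{Nei} and Nenciu \cite{Nen}. Working modulo such errors on wide sectors is an idea from multisummability \cite{MR}. In Section 3 we deduce the main result.

\begin{theorem}\label{main}
Let $M$ have a generalized cusp of class $(\Theta,\tau)$, let $0\le p\le n$, and let $T$ be a real number with $0<T\le\tau/2$. Then
\[
(\Delta_p-k^2)^{-1}:L^2_T\to L^2_{-T}
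\]
continues meromorphically from the physical sheet to
\[
\{k\in\widetilde{\mathbb C}:\ -\Theta<\arg k<\pi+\Theta,\ |\im k|<T\},
\]
and the principal part at each pole has finite rank. In particular, if $\Theta=\tau=\infty$, then the resolvent is meromorphic on all of $\widetilde{\mathbb C}$ with values in $\mathcal L(H_+,H_-)$.
\end{theorem}

The case $f=x^{-a}$, $G=G_\infty$, $\partial M=\emptyset$ is \cite[Theorem 1.1]{HRS}. By Stone's formula, Theorem \ref{main} implies that $\Delta_p$ has no singular continuous spectrum, and that its positive eigenvalues have finite multiplicity and do not accumulate in $(0,\infty)$. Section 3 also contains a construction of the generalized eigenforms, and a version of the theorem for cusps that shrink at different rates in different directions.

In Section 4 we show that neither $\Theta$ nor $\tau/2$ can be replaced by a larger number, and that smoothness at infinity is no substitute for (A). This is already so for functions and warped products.

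\begin{theorem}\label{sharp}
Let $\partial M=\emptyset$, $n\ge2$ and $a>0$. Consider metrics equal to $dx^2+x^{-2a}e^{2\varphi(x)}h$ for $x\ge2$, and regard $(\Delta_0-k^2)^{-1}$ as an operator from $C_0^\infty(M)$ to distributions.
\begin{enumerate}
\item[1)] If $0<\Theta<\infty$ and $\arg k_*=-\Theta$, there is such a metric of class $(\Theta,\infty)$ whose resolvent has no meromorphic extension to a neighbourhood of $k_*$.
\item[2)] If $0<\tau<\infty$, $-\pi<\arg k_*<0$ and $\im k_*=-\tau/2$, there is such a metric of class $(\infty,\tau)$ with the same property.
\item[3)] There is a Schwartz function $\varphi$ for which the resolvent does not continue meromorphically across any point of $(0,\infty)$.
\end{enumerate}
\end{theorem}

\section{Geometry and reduction of the equation on the cusp}

Throughout Sections 2 and 3 we fix $T$, angles $0<\theta<\theta_1<\Theta$ and a number $K>0$. We let $|k|<K$, and we use (B) only with the rate $2T$. The estimates of this section are uniform in $|k|<K$. A quantity is called \emph{negligible} if it is $O(e^{-A|x|})$ for every $A$.

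\subsection{A normal form for $d+\delta$}

Let $V$ be the space of $L^2$ sections of $\wedge^*(\mathbb C\,dx\oplus T^*_{\mathbb C}N)$ over $N$, with the inner product given by $G_\infty$. On $V$ let $\ee=dx\wedge$, let $\nu$ be the operator counting the degree along $N$, and let $\dd$ be the maximal extension of
\[
\alpha+dx\wedge\alpha'\mapsto d_N\alpha-dx\wedge d_N\alpha'.
\]
By Hodge theory $L_N=\dd+\dd^*$ is self-adjoint with compact resolvent, and
\[
V=V_0\oplus\ran\dd\oplus\ran\dd^*,\qquad V_0=\ker L_N=\mathcal H^*(N)\oplus dx\wedge\mathcal H^*(N),
\]
where $\mathcal H^*(N)$ is the space of harmonic forms. Denote the three orthogonal projections by $\Pi,\Pi_d,\Pi_\delta$, and put $V_1=V_0^\perp$ and $\beta=\dim\mathcal H^*(N)$.

The operator $\sigma_0=\ee-\ee^*$ is unitary, satisfies $\sigma_0^2=-1$ and anticommutes with $L_N$. So it preserves $V_0$ and $V_1$. The map $J=\sigma_0^{-1}|_{V_0}$ is skew-adjoint, and its eigenvalues $\pm i$ both have multiplicity $\beta$.

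Put $L(x)=f(x)^{-1}L_N$. Apart from the Hodge decomposition, we use only the following properties.
\begin{itemize}
\item[(L1)] For real $x$, the operator $L(x)$ is self-adjoint on $\Dom L_N$, has kernel $V_0$ and anticommutes with $\sigma_0$. Moreover $\|L'(x)w\|\le o(1)\|L(x)w\|$ as $x\to\infty$.
\item[(L2)] The inverse $L(x)^{-1}$ on $V_1$ is holomorphic on the sectors in (A), and its norm tends to $0$ there.
\item[(L3)] $\Pi_d$ and $\Pi_\delta$ are bounded and holomorphic on these sectors. (At present they are constant.)
\end{itemize}

We identify a $V$-valued function $u(x)$ with the form $f^{\nu-(n-1)/2}u$ on the end. The inner product of $g$ then becomes $\int\langle W(x)u,v\rangle_V\,dx$. The bundle endomorphism $W$ is, pointwise on $N$, a holomorphic function of $G$ near $G_\infty$, and it equals $I$ at $G_\infty$. With $B=(f'/f)(\nu-\frac{n-1}2)$ we have
\[
d=\ee(\partial_x+B)+f^{-1}\dd,\qquad \delta=W^{-1}\big(\ee^*(-\partial_x+B)+f^{-1}\dd^*\big)W .
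\]
Hence
\begin{equation}\label{D}
D=\sigma\partial_x+f^{-1}(\dd+W^{-1}\dd^*W)+B_1,
\end{equation}
where $\sigma=\ee-W^{-1}\ee^*W$ and $B_1=\ee B+W^{-1}\ee^*(BW-W')$.

The middle term of \eqref{D} is a perturbed Hodge--Dirac operator of the type studied in \cite{AKM}. It is not close to $L(x)$, since $f^{-1}(W-I)$ may be unbounded, and its domain may vary with $x$. A factorization removes both difficulties. Set
\[
S=I+\Pi_d(W-I),\qquad \tilde S=I+(W^{-1}-I)\Pi_\delta .
\]
Both tend to $I$ in norm, so they are invertible for large $x$.

\begin{lemma}\label{normal}
For large $x$, a form $u$ is locally in $\Dom D$ if and only if $v=Su$ lies in $H^1_{loc}(V)\cap L^2_{loc}(\Dom L_N)$ as a function of $x$. In that case
\[
\tilde S^{-1}(D-k)u=\cP v:=\Gamma v'+L(x)v+Qv .
\]
The operators $\Gamma(x)$ and $Q(x,k)$ are bounded, $Q$ is affine in $k$, and
\[
\Gamma=\Gamma^a+O(e^{-2Tx}),\qquad Q=Q^a+O(e^{-2Tx}).
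\]
Here $\Gamma^a$ and $Q^a$ are holomorphic on $\Sigma(\theta_1,R)$ for large $R$, and $\Gamma^a\to\sigma_0$, $Q^a\to-k$ there.
\end{lemma}

\begin{proof}
Fix $x$. For $u\in V$ we have $Su-u\in\ran\dd\subset\ker\dd$ and
\[
Su-Wu=(I-\Pi_d)(I-W)u\in\ker\dd^*.
\]
So $Su\in\Dom L_N$ if and only if $u\in\Dom\dd$ and $Wu\in\Dom\dd^*$, and then $L_NSu=\dd u+\dd^*Wu$. Since $\tilde S$ acts as $I$ on $\ran\dd$ and as $W^{-1}$ on $\ran\dd^*$, we get
\[
\dd+W^{-1}\dd^*W=\tilde SL_NS .
\]
Together with \eqref{D} this gives the formula for $\cP$, with
\[
\Gamma=\tilde S^{-1}\sigma S^{-1},\qquad Q=\tilde S^{-1}\big(\sigma(S^{-1})'+(B_1-k)S^{-1}\big).
\]
Define $\Gamma^a$ and $Q^a$ by the same expressions with $G^a$ in place of $G$. They involve at most one $x$-derivative of the metric and no derivative along $N$. Their properties therefore follow from (A), (B) and Cauchy's estimates.

It remains to compare domains. By the theorem of Friedrichs and Gaffney \cite{Fr}, a compactly supported form is in $\Dom D$ if and only if it is in $H^1$ and its normal component on $\partial M$ vanishes. For such a form $u$, the normal component of $Wu$ with respect to $dx^2+f^2h$ vanishes. Hence $Wu(x)\in\Dom\dd^*$ for almost every $x$, and $v$ has the stated regularity.

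Conversely, if $v$ has this regularity, then $u'$, $\dd u$ and $\dd^*Wu$ are locally square integrable. Thus $du\in L^2_{loc}$. Integration by parts against forms that are smooth up to the boundary, which are a core for $d$, shows that $u$ is locally in $\Dom\delta$.
\end{proof}

\subsection{Reduction to a finite system}

We look for solutions of $\cP v=0$ on the graph of a small map $X:V_0\to V_1$. For large integers $m$ let
\[
A_m=\{x\in\widetilde{\mathbb C}:|\arg x|\le\theta,\ m-1\le|x|\le m+1\}.
\]

\begin{proposition}\label{reduce}
There are an integer $R$ and functions $X(x,k)\in\mathcal L(V_0,V_1)$ and $\Lambda(x,k)\in\mathrm{End}(V_0)$, smooth in $x\ge R$ and holomorphic in $|k|<K$, with the following properties.
\begin{enumerate}
\item[1)] $X$ maps into $\Dom L_N$, $L(x)X$ is bounded, and $X\to0$ as $x\to\infty$. For every $y\in H^1_{loc}(V_0)$,
\begin{equation}\label{graph}
\cP\big((I+X)y\big)=\Gamma(I+X)(y'-\Lambda y)+\cE y,\qquad \|\cE\|=O(e^{-2Tx}),
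\end{equation}
where $\cE(x,k)\in\mathcal L(V_0,V)$ is holomorphic in $k$.
\item[2)] For $m\ge R$ there is a matrix $\Lambda_m$, holomorphic in $k$ and in $x$ near $A_m$, such that $\sup_{A_m}\|\Lambda_m-kJ\|\to0$. The difference $\Lambda_m-\Lambda_{m+1}$ is negligible on $A_m\cap A_{m+1}$, and $\Lambda-\Lambda_m$ is negligible on $[m-1,m+1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $|x|$ be so large that $\|\Gamma^a-\sigma_0\|\le\frac14$, and let $X,Y\in\mathcal L(V_0,V_1)$ have norm at most $\frac12$. On $V_0$ the operator
\[
\Pi\Gamma^a(I+X)=\sigma_0+\Pi(\Gamma^a-\sigma_0)(I+X)
\]
has an inverse of norm at most $2$. Define
\begin{align*}
\Lambda[X,Y]&=-\big(\Pi\Gamma^a(I+X)\big)^{-1}\Pi\big(\Gamma^aY+Q^a(I+X)\big),\\
\cN[X,Y]&=\Gamma^a\big(Y+(I+X)\Lambda[X,Y]\big)+Q^a(I+X).
\end{align*}
Then $\Pi\cN=0$, so $\cN$ takes values in $\mathcal L(V_0,V_1)$. Both maps are holomorphic in $(x,k,X,Y)$. They are bounded and Lipschitz in $(X,Y)$, with a constant $c_0$ independent of $x$ and $k$. Also $\Lambda[X,Y]\to kJ$ when $|x|\to\infty$ and $X,Y\to0$.

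If $X$ depends on $x$ and $\Lambda=\Lambda[X,X']$, then direct substitution gives the identity in \eqref{graph} with
\begin{equation}\label{err}
\cE=L(x)X+\cN[X,X']+(\Gamma-\Gamma^a)\big(X'+(I+X)\Lambda\big)+(Q-Q^a)(I+X).
\end{equation}
If $X$ and $X'$ have norm at most $\frac12$, the last two terms are $O(e^{-2Tx})$. To make the sum of the first two small, we iterate:
\[
X_0=0,\qquad X_{j+1}=-L(x)^{-1}\cN[X_j,X_j'].
\]
Let $A_m(s)$ be the open $s$-neighbourhood of $A_m$ for the metric $|dx|$ on $\widetilde{\mathbb C}$. Choose $0<\eta<1$ so small that, with $\ell_m=\lfloor\eta m\rfloor$, we have $A_m(\ell_m+2)\subset\Sigma(\theta_1,m/2)$ for large $m$. By (L2),
\[
\varepsilon_m:=2c_0\sup_{\Sigma(\theta_1,m/2)}\|L(x)^{-1}\|\longrightarrow0 .
\]
Let $m$ be so large that $\varepsilon_m\le\frac13$. We claim that for $1\le j\le\ell_m+1$ the iterate $X_j$ is defined and holomorphic on $A_m(\ell_m+3-j)$, and that
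\begin{equation}\label{iter}
\begin{aligned}
\|X_j-X_{j-1}\|&\le\varepsilon_m^j&&\text{on }A_m(\ell_m+3-j),\\
\|X_j'-X_{j-1}'\|&\le\varepsilon_m^j&&\text{on }A_m(\ell_m+2-j).
\end{aligned}
\end{equation}
The second line follows from the first by Cauchy's estimate on discs of radius one. The first line is clear for $j=1$. If \eqref{iter} holds up to $j$, then on $A_m(\ell_m+2-j)$ the iterates up to $X_j$ and their derivatives have norm at most $\sum_{i\ge1}\varepsilon_m^i\le\frac12$. So $X_{j+1}$ is defined there, and
\[
\|X_{j+1}-X_j\|\le\|L(x)^{-1}\|\cdot2c_0\varepsilon_m^j\le\varepsilon_m^{j+1}.
\]
This proves the claim.

The number $\varepsilon_m^{\ell_m}$ is $O(e^{-Am})$ for every $A$. Therefore $X_{\ell_m-1}$, $X_{\ell_m}$ and $X_{\ell_m+1}$ agree on $A_m$ up to negligible terms, and so do their derivatives. Take $\chi\in C_0^\infty(-1,1)$ with $\chi\ge0$ and $\sum_m\chi(x-m)=1$, and put
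\[
\Lambda_m=\Lambda[X_{\ell_m},X'_{\ell_m}],\qquad X=\sum_m\chi(x-m)X_{\ell_m},\qquad\Lambda=\Lambda[X,X'],
\]
the last two for large real $x$. The iterates do not depend on $m$, and $|\ell_{m+1}-\ell_m|\le1$. Hence $X-X_{\ell_m}$ and its derivative are negligible on $[m-1,m+1]$. This proves 2), and shows that $X,X'\to0$. Finally,
\[
L(x)X=-\sum_m\chi(x-m)\,\cN[X_{\ell_m-1},X'_{\ell_m-1}]
\]
is bounded and differs from $-\cN[X,X']$ by a negligible term. Now 1) follows from \eqref{err}.
\end{proof}

\subsection{Continuation of the outgoing solutions}

Let $\Xi(x,k)$ be the fundamental matrix of $y'=\Lambda y$ on $[R,\infty)$ with $\Xi(R,k)=I$. It is holomorphic in $|k|<K$. Since $\Lambda\to kJ$ and $J$ is unitary and skew-adjoint, Gronwall's inequality gives, for every $\varepsilon>0$,
\begin{equation}\label{growth}
\|\Xi(x)\Xi(t)^{-1}\|\le C_\varepsilon e^{(|\im k|+\varepsilon)|x-t|},\qquad x,t\ge R .
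\end{equation}

\begin{proposition}\label{out}
On $\{k\in\widetilde{\mathbb C}:-\theta<\arg k<\pi+\theta,\ |k|<K\}$ there is a family of $\beta$-dimensional subspaces $\cO(k)\subset V_0$ which locally has holomorphic bases and satisfies
\[
\cO(k)=\{c\in V_0:\Xi(\cdot,k)c\in L^2\}\qquad\text{for }0<\arg k<\pi .
\]
\end{proposition}

\begin{proof}
For $|\phi|\le\theta$ let $P_m(\phi)$ be the propagator of $y'=\Lambda_my$ along the circular arc from $m$ to $me^{i\phi}$. Put $\Xi_m(\phi)=P_m(\phi)\Xi(m)$. The matrix
\[
M_m(\phi)=\Xi_{m+1}(\phi)\Xi_m(\phi)^{-1}
\]
is the propagator along the path $me^{i\phi}\to m\to m+1\to(m+1)e^{i\phi}$, where the coefficients on the three pieces are $\Lambda_m$, $\Lambda$ and $\Lambda_{m+1}$. This path lies in $A_m$ and has length $O(m)$, and the coefficients are bounded. Replacing all three by $\Lambda_m$ changes the propagator by $e^{O(m)}$ times a negligible quantity, which is again negligible.

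Since $\Lambda_m$ is holomorphic and $A_m$ is simply connected, we may then replace the path by the radial segment from $me^{i\phi}$ to $(m+1)e^{i\phi}$. Consequently
\[
M_m(\phi)\longrightarrow\exp(ke^{i\phi}J)\qquad\text{uniformly in }k .
\]

Call $\phi\in[-\theta,\theta]$ admissible for $k$ if $0<\arg k+\phi<\pi$. For $k$ in the stated region, the admissible angles form a non-empty interval. If $\phi$ is admissible, the limit has the eigenvalues $\mu=\exp(ike^{i\phi})$ and $\mu^{-1}$, each of multiplicity $\beta$, and $|\mu|<1$. By Lemma \ref{perron} of the Appendix,
\[
\cO_\phi(k)=\{c\in V_0:\Xi_m(\phi)c\to0\text{ as }m\to\infty\}
\]
has dimension $\beta$ and local holomorphic bases, and the decay is exponential.

We also have $\|\Xi_m(\phi')\Xi_m(\phi)^{-1}\|\le e^{Cm|\phi'-\phi|}$. Hence $\cO_\phi(k)\subset\cO_{\phi'}(k)$ for $\phi'$ near $\phi$, and the two spaces are equal because their dimensions agree. So $\cO_\phi(k)$ is the same for all admissible $\phi$, and we call it $\cO(k)$.

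On the physical sheet $\phi=0$ is admissible. As $\Lambda$ is bounded, $\Xi c\in L^2$ implies $\Xi(m)c\to0$. The converse follows from the exponential decay.
\end{proof}

\section{Spectral theory on the whole manifold}

In this section $|k|<K$ and $|\im k|<T$. Let $\chi_0(x)$ be a smooth function which vanishes near $(-\infty,R]$ and equals $1$ on $[R+1,\infty)$. Define forms on $M$ by
\[
\cU(k)c=\chi_0S^{-1}(I+X)\,\Xi\,c,\qquad c\in V_0 .
\]
By Lemma \ref{normal} they are locally in $\Dom D$. By \eqref{graph} and \eqref{growth}, both
\begin{equation}\label{U}
\cU(k):V_0\to L^2_{-T}\qquad\text{and}\qquad(D-k)\cU(k):V_0\to L^2_T
\end{equation}
are holomorphic in $k$. For the second map we use $2T-|\im k|>T$, and this is the origin of the bound $\tau/2$. For large $x$ we have $\Pi S\cU c=\Xi c$. So \eqref{growth} also shows that
\begin{equation}\label{inj}
\cU(k)c\in L^2_T\ \Longrightarrow\ c=0 .
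\end{equation}

Let $\cD_T=\{u\in\Dom D:u,Du\in L^2_T\}$, with the graph norm. By local $H^1$ regularity and Rellich's theorem, the inclusion $\cD_T\subset L^2_{-T}$ is compact. Cutting off with functions of $x/\ell$ and letting $\ell\to\infty$ shows that a form $u$ which is locally in $\Dom D$ belongs to $\Dom D$ as soon as $u,Du\in L^2$.

\begin{lemma}\label{asym}
Let $u\in L^2_{-T}$ be locally in $\Dom D$, and let $(D-k)u\in L^2_T$. Then there is a unique $c\in V_0$ with $u-\cU(k)c\in\cD_T$, and
\[
\|u-\cU(k)c\|_T\le C_k\big(\|(D-k)u\|_T+\|u\|_{-T}\big).
\]
\end{lemma}

\begin{proof}
We begin with an estimate for $z\in L^2(V_0)$ and $w\in H^1(V_1)\cap L^2(\Dom L_N)$ with compact support in $[R_1,\infty)$. Below, $o(1)$ refers to $R_1\to\infty$. The operator $\sigma_0L(x)$ is symmetric, so integration by parts gives
\[
\|\sigma_0z+\sigma_0w'+Lw\|^2=\|z\|^2+\|w'\|^2+\|Lw\|^2+\int\langle w,\sigma_0L'w\rangle\,dx .
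\]
By (L2) we have $\|w\|\le o(1)\|Lw\|$, and so by (L1) the integral is $o(1)\|Lw\|^2$. Moreover $\Gamma\to\sigma_0$, $X\to0$ and $Q$ is bounded. Thus $\Gamma(I+X)z+\cP w$ differs from $\sigma_0z+\sigma_0w'+Lw$ by at most $o(1)(\|z\|+\|w'\|+\|Lw\|)$ in norm. For large $R_1$ we obtain
\begin{equation}\label{fast}
\|z\|+\|Lw\|\le2\,\|\Gamma(I+X)z+\cP w\| .
\end{equation}

Now let $u$ be as in the lemma. On the end put
\[
v=Su,\qquad y=\Pi v,\qquad w=v-(I+X)y,\qquad z=y'-\Lambda y .
\]
Then $w$ takes values in $V_1$, and \eqref{graph} gives
\[
\Gamma(I+X)z+\cP w=F:=\tilde S^{-1}(D-k)u-\cE y .
\]
Let $\mathfrak n=\|(D-k)u\|_T+\|u\|_{-T}$. Since $\cE=O(e^{-2Tx})$, we have $\|F\|_T\le C\mathfrak n$.

Let $\chi_1$ be a cutoff which vanishes for $x\le R_1$ and equals $1$ for $x\ge R_1+1$. Let $\chi_2\in C_0^\infty(\mathbb R)$ equal $1$ near $0$. Both take values in $[0,1]$. Apply \eqref{fast} to $(\omega z,\omega w)$ with the Lipschitz weight
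\[
\omega=\chi_1(x)\,\chi_2(x/\ell)\min(e^{Tx},se^{-Tx}).
\]
This gives $\|\omega z\|+\|\omega Lw\|\le2\|\omega F\|+C\|\omega'w\|$, with $C$ independent of $R_1$, and
\[
|\omega'|\le T\omega+|\chi_1'|e^{Tx}+Cs\ell^{-1}e^{-Tx}.
\]
For $R_1$ large the term $T\omega$ is absorbed on the left, by (L2). Let $\ell\to\infty$, using $w\in L^2_{-T}$, and then let $s\to\infty$. We find that $\|z\|_T+\|w\|_T\le C\mathfrak n$ on $x\ge R_1+1$.

By \eqref{growth} and $|\im k|<T$, the function
\[
y_1(x)=-\int_x^\infty\Xi(x)\Xi(t)^{-1}z(t)\,dt
\]
satisfies $\|y_1\|_T\le C_k\mathfrak n$ on $x\ge R_1+1$. It solves $y_1'-\Lambda y_1=z$, so $y=\Xi c+y_1$ for some $c\in V_0$. Restricting this identity to a unit interval gives $|c|\le C_k\mathfrak n$.

For $x\ge R_1+1$ we now have $S(u-\cU c)=w+(I+X)y_1$. On the remaining compact part of $M$ we estimate $u$ and $\cU c$ separately. This proves the inequality. By \eqref{U} the form $u-\cU c$ lies in $\cD_T$, and $c$ is unique by \eqref{inj}.
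\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set
\[
\Omega=\{k\in\widetilde{\mathbb C}:-\theta<\arg k<\pi+\theta,\ |k|<K,\ |\im k|<T\}
\]
is connected, since each of its points can be moved radially towards $0$. For $k\in\Omega$ consider
\[
\cG(k):\cD_T\oplus\cO(k)\to L^2_T,\qquad\cG(k)(u,c)=(D-k)\big(u+\cU(k)c\big).
\]
In a local holomorphic basis of $\cO(k)$ this is a holomorphic family of bounded operators between fixed spaces, by \eqref{U}.

For $u\in\cD_T$, Lemma \ref{asym} applies with $c=0$ and gives
\[
\|u\|_{\cD_T}\le C_k\big(\|(D-k)u\|_T+\|u\|_{-T}\big).
\]
Since $\cD_T\subset L^2_{-T}$ is compact, $D-k:\cD_T\to L^2_T$ has closed range and finite-dimensional kernel. As $\dim\cO(k)<\infty$, the same is true of $\cG(k)$.

Suppose that $k\in\Omega$ lies on the physical sheet. We show that $\cG(k)$ is bijective. If $\cG(k)(u,c)=0$, then $u+\cU c$ is in $L^2$ by Proposition \ref{out}. It is therefore in $\Dom D$, and it vanishes because $k$ is not real. By \eqref{inj} we get $c=0$ and $u=0$. Next let $F\in L^2_T$ and $u=(D-k)^{-1}F$. Lemma \ref{asym} gives $c$ with $u-\cU c\in\cD_T$. Then $\cU c\in L^2$, so $c\in\cO(k)$ and $F=\cG(k)(u-\cU c,c)$.

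The index of a continuous family of semi-Fredholm operators is locally constant \cite[Chapter IV, \S5]{Kato}. So $\cG(k)$ is Fredholm of index zero on all of $\Omega$. By the analytic Fredholm theorem \cite[Appendix C]{DZ}, a holomorphic Fredholm family on a disc which is invertible at one point has a meromorphic inverse, with principal parts of finite rank. We apply this along chains of discs in $\Omega$, and conclude that $\cG(k)^{-1}$ has these properties on $\Omega$. Define
\[
\cR(k)F=u+\cU(k)c,\qquad\text{where }(u,c)=\cG(k)^{-1}F .
\]
Then $\cR(k):L^2_T\to L^2_{-T}$ is meromorphic on $\Omega$ with principal parts of finite rank, and it equals $(D-k)^{-1}$ on the physical sheet.

Let $\pi_p$ be the projection onto $p$-forms. The operator $D$ changes the parity of the degree, and $(D-k)^{-1}=(D+k)(D^2-k^2)^{-1}$. Hence $k^{-1}\pi_p\cR(k)\pi_p$ continues $(\Delta_p-k^2)^{-1}$ to $\Omega$. The continuations obtained for different $\theta$ and $K$ agree, by uniqueness of continuation, and we let $\theta\uparrow\Theta$ and $K\to\infty$.

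Finally, $H_+\subset L^2_T$ and $L^2_{-T}\subset H_-$ for every $T$. If $\Theta=\tau=\infty$, the regions in the theorem exhaust $\widetilde{\mathbb C}$ as $T\to\infty$. This gives the last statement.
\end{proof}

The generalized eigenforms can now be defined as in \cite{HRS}, with $\cU(k)$ taking the place of the Hankel functions.

\begin{proposition}
The forms $E(k)c=\cU(k)c-\cR(k)(D-k)\cU(k)c$, $c\in V_0$, are meromorphic in $k\in\Omega$. They satisfy $(D-k)E(k)c=0$ and
\[
E(k)c-\cU(k)(c+c')\in L^2_T\qquad\text{for a unique }c'\in\cO(k).
\]
Outside a discrete set of $k$, the map $E(k)$ induces an isomorphism from the $\beta$-dimensional space $V_0/\cO(k)$ onto the space of all solutions of $(D-k)u=0$ that are in $L^2_{-T}$ and locally in $\Dom D$.
\end{proposition}

\begin{proof}
The first assertions follow from the definition of $\cR$ and from \eqref{inj}. Let $\cG(k)$ be invertible, so that $D-k$ is injective on $\cD_T+\cU\cO(k)$. Then $E(k)c=0$ for $c\in\cO(k)$. Conversely, $E(k)c=0$ gives $c=-c'\in\cO(k)$ by \eqref{inj}. If $u$ is any solution and $c$ is given by Lemma \ref{asym}, then $u-E(k)c$ is a solution in $\cD_T+\cU\cO(k)$, and so it is zero.
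\end{proof}

The proof of Theorem \ref{main} also covers anisotropic cusps, modelled on $dx^2+\sum_ix^{-2a_i}h_i$ over a closed product $N=N_1\times\dots\times N_s$, with $a_i>0$ not all equal. For these, define $G$ by using the factor $x^{-a_i}$ in place of $f$ in the directions of $N_i$, and put $h=\bigoplus_ih_i$.

\begin{theorem}\label{aniso}
Suppose that $G$ satisfies \textup{(A)} and \textup{(B)}, and that
\[
\Theta\le\frac{\pi}{2\max_{i,j}|a_i-a_j|}.
\]
Then the resolvent continues to the region stated in Theorem \ref{main}, with principal parts of finite rank.
\end{theorem}

\begin{proof}
Write $\dd=\sum\dd_i$ and $\nu=\sum\nu_i$ according to the factors. Rescaling each factor separately gives \eqref{D}, with $f^{-1}\dd$ and $f^{-1}\dd^*$ replaced by
\[
\dd(x)=\sum x^{a_i}\dd_i,\qquad\dd^\dagger(x)=\sum x^{a_i}\dd_i^*,
\]
and with $B=-x^{-1}\sum a_i(\nu_i-\frac12\dim N_i)$. Let $L(x)=\dd(x)+\dd^\dagger(x)$. For real $x$ let $\Pi_d$ and $\Pi_\delta$ project onto the ranges of $\dd(x)$ and $\dd^\dagger(x)$. We have to check (L1)--(L3).

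All these operators preserve the joint eigenspaces of the Laplacians of the factors. On an eigenspace in $V_1$ with eigenvalues $\mu_i$, the square $L(x)^2$ is the scalar $\lambda(x)=\sum x^{2a_i}\mu_i$, and
\[
L(x)^{-1}=\frac{L(x)}{\lambda(x)},\qquad\Pi_d=\frac{\dd(x)\dd^\dagger(x)}{\lambda(x)},\qquad\Pi_\delta=\frac{\dd^\dagger(x)\dd(x)}{\lambda(x)} .
\]
On a sector $|\arg x|\le\theta'<\Theta$, the arguments of the numbers $x^{2a_i}$ lie in an interval whose length is bounded away from $\pi$ from below $\pi$, namely by $2\theta'\max|a_i-a_j|<\pi$. So $|\lambda(x)|\ge c\lambda(|x|)$, with $c>0$ independent of the $\mu_i$. The norms of $\dd(x)$ and $\dd^\dagger(x)$ on the eigenspace are at most $C\lambda(|x|)^{1/2}$, and $\lambda(|x|)\ge c|x|^{2\min a_i}$. This proves (L2) and (L3). For (L1), note that $L'(x)^2=x^{-2}\sum a_i^2x^{2a_i}\mu_i$ on the eigenspace.
\end{proof}

\section{Optimality of the region of continuation}

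In this section we prove Theorem \ref{sharp}. We take
\[
\varphi(x)=-\frac2{n-1}\int_x^\infty\psi(t)\,dt
\]
with a real function $\psi$ to be chosen. If $(\Delta_0-k^2)U=0$ for $x>2$, then the mean value $u(x)$ of $U$ over $N$ satisfies
\begin{equation}\label{ode}
u''+2qu'+k^2u=0,\qquad q=-\frac{a(n-1)}{2x}+\psi .
\end{equation}
In terms of $y_1=iku+u'$ and $y_2=iku-u'$ this is the system
\begin{equation}\label{sys}
y_1'=iky_1-q(y_1-y_2),\qquad y_2'=-iky_2+q(y_1-y_2).
\end{equation}
If $q\to0$ and $\im k>0$, Lemma \ref{perron} shows that there is a decaying solution, unique up to a factor. Let $w(k)=u'(2)/u(2)\in\mathbb C\cup\{\infty\}$ be its logarithmic derivative.

Apply the resolvent to a non-zero function $F\ge0$ in $C_0^\infty(M)$ supported in $M_0$, and average over $N$. On the physical sheet the result is a multiple of the decaying solution. The multiple is non-zero for imaginary $k$, because the resolvent then has a positive kernel. Therefore \emph{$w$ continues meromorphically wherever the resolvent does}. The base point $2$ is immaterial, since the Cauchy data at two points are related by an invertible matrix that is entire in $k$.

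\begin{lemma}\label{branch}
Let $k_*\ne0$ and $-\pi<\arg k_*\le0$. Suppose that $\psi$ is continuous, possibly complex valued, and that as $x\to\infty$
\[
e^{2ik_*x}\psi(x)=x^{-3/2}(c+c'e^{i\omega x})+O(x^{-3}),\qquad c\ne0,\quad\omega\in\mathbb R\setminus\{0\}.
\]
Then $w$ continues meromorphically to $\{|\arg k|<\pi,\ \im k>\im k_*\}$, but not to a neighbourhood of $k_*$.
\end{lemma}

\begin{proof}
The quotient $\rho=y_2/y_1$ satisfies $\rho'=-2ik\rho+q(1-\rho^2)$. Let $k$ range over a compact subset of $\{|\arg k|<\pi,\ \im k\ge\im k_*\}$ which contains the segment $[k_*,k_*+i\varepsilon_0]$ for some $\varepsilon_0>0$. We may assume that its interior is connected and meets the physical sheet.

For $\psi=0$, let $\rho_0$ be the quotient belonging to $u=x^b\mathrm H^{(1)}_b(kx)$, where $2b=a(n-1)+1$. By the asymptotics of the Hankel functions, $\rho_0$ and $\partial_k\rho_0$ are $O(1/x)$. For general $\psi$, the function $\rho=\rho_0+e^{-2ik_*x}\zeta$ solves the Riccati equation if
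\begin{gather*}
\zeta(x)=-\int_x^\infty e^{2i(k-k_*)(t-x)}\Phi(t)\,dt,\\
\Phi=e^{2ik_*t}\psi\,(1-\rho_0^2)-q\zeta\,(2\rho_0+e^{-2ik_*t}\zeta).
\end{gather*}
Both $e^{2i(k-k_*)(t-x)}$ and $e^{-2ik_*t}$ have modulus at most one. Consider continuous functions on $[x_0,\infty)$ with $|\zeta|\le(2|c|+2|c'|+1)x^{-1/2}$. For these,
\begin{equation}\label{Phi}
\Phi=t^{-3/2}(c+c'e^{i\omega t})+O(t^{-2}),
\end{equation}
and $\Phi$ is Lipschitz in $\zeta$ and in $k$ with constant $O(t^{-3/2})$. So for large $x_0$ the integral operator preserves this set of functions and contracts the supremum norm by a factor $\frac14$. The fixed point is holomorphic in $k$ in the interior of the compact set. For $\im k>0$ it belongs to the decaying solution, since $\rho\to0$. This gives the continuation of $w$.

Let $\zeta_\varepsilon$ and $\Phi_\varepsilon$ belong to $k=k_*+i\varepsilon$, $\varepsilon\ge0$. Then
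\[
\zeta_\varepsilon(x)-\zeta_0(x)=\int_x^\infty(1-e^{-2\varepsilon(t-x)})\Phi_0\,dt-\int_x^\infty e^{-2\varepsilon(t-x)}(\Phi_\varepsilon-\Phi_0)\,dt .
\]
The second integral is bounded by $\frac14\sup|\zeta_\varepsilon-\zeta_0|+O(\varepsilon)$. In the first we insert \eqref{Phi}. Uniformly in $x$, the remainder contributes $O(\varepsilon|\log\varepsilon|)$, and the oscillating term contributes $O(\varepsilon)$ after one integration by parts. The main term is $c$ times
\[
\int_0^\infty(1-e^{-2\varepsilon s})(x+s)^{-3/2}\,ds .
\]
This integral is at most $\sqrt{8\pi\varepsilon}$ for all $x$, and it is asymptotic to $\sqrt{8\pi\varepsilon}$ for fixed $x$. It follows first that $\sup|\zeta_\varepsilon-\zeta_0|\le(\frac43+o(1))|c|\sqrt{8\pi\varepsilon}$, and then that
\[
\tfrac23+o(1)\le\frac{|\zeta_\varepsilon(x_0)-\zeta_0(x_0)|}{|c|\sqrt{8\pi\varepsilon}}\le\tfrac43+o(1).
\]
A function that is meromorphic at $k_*$ cannot behave in this way. Hence $\rho(x_0)$ is not meromorphic at $k_*$, and neither is $w$.
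\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For 2), take $\psi=x^{-3/2}\re e^{-2ik_*x}$. Then $\varphi$ and $\varphi'$ are $O(e^{-\tau x})$, so the metric is of class $(\infty,\tau)$ with $G^a=G_\infty$. Lemma \ref{branch} applies with $c=c'=\frac12$ and $\omega=4\re k_*$ if $\re k_*\ne0$, and with $c=1$, $c'=0$ otherwise.

For 1), write $k_*=\kappa_*e^{-i\Theta}$ with $\kappa_*>0$, and let $\psi_*(x)=x^{-3/2}e^{-2ik_*x}$. This function is $O(|x|^{-3/2})$ for $\Theta-\pi\le\arg x\le\Theta$, and it decays exponentially on the interior rays of this sector. Choose $\gamma$ with $\max(0,\Theta-\pi)<\gamma<\Theta$, and form the Cauchy--Heine integral
\[
I(x)=\frac{x^{-3}}{2\pi i}\int_{e^{i\gamma}}^{\infty e^{i\gamma}}\frac{t^2\psi_*(t)}{\log t-\log x}\,dt,\qquad x\in\widetilde{\mathbb C},\quad\arg x\neq\gamma .
\]
It is $O(|x|^{-3})$ for $|x|\ge2$. For $x$ near the ray of integration this is seen by turning the ray slightly away from $x$, which adds only an arc of the unit circle. By Plemelj's formula $I$ jumps by $\psi_*$ across the ray. Thus
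\[
\psi_1=-I\quad\text{for }\arg x<\gamma,\qquad\psi_1=\psi_*-I\quad\text{for }\arg x>\gamma
\]
defines a holomorphic function on $\{|x|>1\}\subset\widetilde{\mathbb C}$. Put $\psi(x)=\psi_1(x)+\overline{\psi_1(\bar x)}$. Then $\psi$ is real on the real axis and $O(|x|^{-3/2})$ on $\Sigma(\Theta,2)$, and $\psi=\psi_*+O(|x|^{-3})$ on the ray $\arg x=\Theta$. So $\varphi$ is holomorphic and $O(|x|^{-1/2})$ on $\Sigma(\Theta,2)$, and the metric is of class $(\Theta,\infty)$.

Apply the proof of Proposition \ref{out} to the system \eqref{sys}, with $\theta=\Theta$ and all $\Lambda_m$ equal to its coefficient matrix. It shows that, for $-\Theta<\arg k<\pi-\Theta$, the continuation of $w$ is given by the solution that decays along $x=re^{i\Theta}$. In the variable $r$, equation \eqref{ode} keeps its form, with $k$ replaced by $\kappa=ke^{i\Theta}$ and $\psi$ replaced by
\[
e^{i\Theta}\psi(re^{i\Theta})=e^{-i\Theta/2}r^{-3/2}e^{-2i\kappa_*r}+O(r^{-3}).
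\]
By Lemma \ref{branch} there is no meromorphic extension to $\kappa=\kappa_*$, that is, to $k=k_*$.

For 3), let $\mathcal S$ be the Fr\'echet space of real Schwartz functions on $[2,\infty)$. By Lemma \ref{perron}, $w(k)$ depends continuously on $\psi\in\mathcal S$ for each $k$ with $\im k>0$. Let $\mathbb D\subset\{\re k>0\}$ be a disc with rational centre and radius, centred on the real axis, and let $j\in\mathbb N$. Let $\mathcal S_{\mathbb D,j}$ be the set of $\psi$ for which $w$ extends meromorphically to $\mathbb D$ with spherical derivative at most $j$. By Marty's theorem these extensions form a normal family, so $\mathcal S_{\mathbb D,j}$ is closed.

Fix $k_*\in\mathbb D$ with $\im k_*<0$. The functions
\[
\psi_0+\varepsilon x^{-3/2}\re e^{-2ik_*x},\qquad\psi_0\in C_0^\infty([2,\infty),\mathbb R),\quad\varepsilon\in\mathbb R\setminus\{0\},
\]
are dense in $\mathcal S$. By Lemma \ref{branch} none of them lies in $\mathcal S_{\mathbb D,j}$. So this set is nowhere dense, and by Baire's theorem some $\psi\in\mathcal S$ lies in none of the countably many sets $\mathcal S_{\mathbb D,j}$. For this $\psi$, neither $w$ nor the resolvent continues across any point of $(0,\infty)$.
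\end{proof}

\section{Outlook}

Two questions remain open here. First, Theorem \ref{main} says nothing about the branch point $k=0$. For the exact metric \eqref{exact} the resolvent is Hahn-meromorphic there \cite{HRS,MS}. An extension of this would presumably need an expansion of the metric at infinity, which Definition \ref{def} does not provide.

Second, we do not know whether the upper bound on $\Theta$ in Theorem \ref{aniso} is necessary. At that angle the functions $\sum x^{2a_i}\mu_i$ acquire zeros of arbitrarily large modulus and (L2) fails. It would be interesting to decide whether these zeros can produce a natural boundary for a metric that is holomorphic on the whole logarithmic cover.

\section{Appendix}

For completeness we prove the following form of the classical theorem of Poincar\'e and Perron on difference equations.

\begin{lemma}\label{perron}
Let $M_m(k)$ be invertible matrices on $\mathbb C^\beta\oplus\mathbb C^\beta$, holomorphic in $k$, which converge locally uniformly to $M_\infty=\mu(k)\oplus\mu(k)^{-1}$, where $\mu$ is a scalar with $0<|\mu|<1$. Then the solutions of $y_{m+1}=M_my_m$ that tend to zero form a space of dimension $\beta$. They decay exponentially, and the space locally has bases that are holomorphic in $k$. It varies continuously under perturbations of the $M_m$ that are small uniformly in $m$.
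\end{lemma}

\begin{proof}
Let $P_\pm$ be the projections onto the two summands, and let $E_m=M_m-M_\infty$. Work near a point $k_0$, where $|\mu|\le\varrho_0<\varrho<1$. A bounded sequence $(y_m)_{m\ge m_0}$ is a solution with $P_+y_{m_0}=c$ if and only if
\[
y_m=\mu^{m-m_0}c+\sum_{j=m_0}^{m-1}\mu^{m-1-j}P_+E_jy_j-\sum_{j\ge m}\mu^{j+1-m}P_-E_jy_j .
\]
If $m_0$ is large, then $\sup_{j\ge m_0}\|E_j\|$ is small. The right-hand side is then a contraction for both of the norms $\sup|y_m|$ and $\sup\varrho^{-m}|y_m|$. So for each $c$ there is exactly one bounded solution, and it is $O(\varrho^m)$. It depends linearly on $c$, holomorphically on $k$ and continuously on $(E_j)$. Since the $M_m$ are invertible, it extends uniquely to $m<m_0$.
\end{proof}

\end{document}
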